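\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dv}{\mathrm{div}_0}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\Tr}{T_\Omega}

\begin{document}

\title[A covering proof of the Gauss-Green formula]{A Covering Proof of the
Anzellotti-Gauss-Green Formula in Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


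\begin{abstract}
We give a short proof of the Gauss-Green formula of G\'orny and Maz\'on for BV
functions on regular domains of metric measure spaces. It rests on one covering of
the boundary, and works in every complete doubling space when the boundary has finite
codimension one measure and the function has an integrable trace. We then recover
their existence and characterisation theorems for the least gradient problem, with no
hypothesis on the complement of the domain.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Our main aim is to give an elementary proof of the Gauss-Green formula
\begin{equation}\label{eq:GG}
\int_\Omega u\,\dv(X)\,d\nu+\int_\Omega (X,Du)
=-\int_\bd \Tr u\,(X\cdot\nu_\Omega)^-\,d|D\chi_\Omega|_\nu
\end{equation}
in a metric measure space. A secondary aim is to shorten its application to functions
of least gradient. In \eqref{eq:GG}, $u$ is a BV function with trace $\Tr u$, the
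vector field $X$ is bounded and has integrable divergence, $(X\cdot\nu_\Omega)^-$ is
its interior normal trace, and $(X,Du)$ is the Anzellotti pairing.

For Lipschitz domains in $\R^N$ the formula is due to Anzellotti \cite{Anz}. Versions
on sets of finite perimeter, based on product rules and on traces on rectifiable sets,
appear in \cite{CDC} and, for continuous Riemannian metrics, in \cite{Gat}. In metric
spaces, Marola, Miranda and Shanmugalingam \cite{MMS} treated regular balls, and Buffa,
Comi and Miranda \cite{BCM} treated Lipschitz functions on regular domains. An
integration by parts formula in terms of rough traces was obtained in \cite{BM} from
the structure theory of sets of finite perimeter.

Formula \eqref{eq:GG} was established by G\'orny and Maz\'on
\cite[Theorem 3.11]{GM}, and theirs is the only earlier proof known to us. They first
prove it for Lipschitz functions. Using a Poincar\'e inequality in $\Omega$ and the
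density theorem \cite[Theorem 5.1]{BB}, they approximate $u$ by functions which are
Lipschitz up to the boundary, both strictly and in a suitable Lebesgue space
\cite[Lemma 5.1]{GM2}. They then pass to the limit by means of two continuity theorems
for strict convergence, one for the pairing \cite[Lemma 5.4]{GM2} and one for the trace
\cite[Proposition 7.1]{KLLS}.

We use none of these results, and we do not approximate $u$ up to the boundary. By the
definition of the pairing, the left hand side $G(u)$ of \eqref{eq:GG} equals
$-\lim_n\int_\Omega u\,d\psi_n(X)\,d\nu$ for \emph{every} sequence of cut-off functions
$\psi_n\to1$. Hence the cut-offs may depend on $u$. We build them from balls which
almost realise the Hausdorff measure $\cH$ of pieces of $\bd$. For bounded $u$, the
integrals are then controlled by Riemann sums for $\int_\bd|\Tr u|\,d\cH$, so that
\begin{equation}\label{eq:key}
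|G(u)|\le C_d^3\,\|X\|_\infty\int_\bd|\Tr u|\,d\cH,
\end{equation}
where $C_d$ is the doubling constant. The duality between $L^1$ and $L^\infty$ now
produces the normal trace and the formula at the same time. No Poincar\'e inequality,
coarea formula, measure density condition or Ahlfors regularity enters the argument.
The trace theorem, without which the statement in \cite{GM} cannot be formulated, is
quoted only to check that its hypotheses imply ours.

The ingredients have precedents. Anzellotti \cite{Anz} constructed the normal trace
from an estimate like \eqref{eq:key}, which he derived from Gagliardo's extension
theorem. Covering a boundary of finite measure by small balls is a classical device
\cite[Proposition 3.62]{AFP}; Chen, Li and Torres \cite{CLT} used it to obtain normal
traces on rough open subsets of $\R^N$. The closest metric result is due to Lahti and
Shanmugalingam \cite[Section 6]{LS}: under a Poincar\'e inequality, if
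$\cH(\bd)<\infty$, then BV functions with zero trace are limits of compactly supported
ones. Our contribution is the weighted form of the covering in Lemma \ref{lem:cover},
and the observation that it replaces the whole approximation procedure.

In \cite{GM}, the formula serves to extend to metric spaces the description of least
gradient functions by vector fields found in \cite{MRS}. The existence and
characterisation theorems \cite[Theorems 4.7 and 4.8]{GM} require the hypotheses of the
trace theorem both for $\Omega$ and for $\X\setminus\overline\Omega$, and their proofs
use an extension theorem and an approximation which preserves traces. We dispense with
both tools, and with the hypothesis on $\X\setminus\overline\Omega$.

Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:GG} contains the
complete proof of \eqref{eq:GG}, including the construction of the pairing and of the
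normal trace. Section \ref{sec:LG} is devoted to the least gradient problem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(\X,d)$ is a complete metric space and $\nu$ is a Borel measure with
\[
0<\nu(B(x,2r))\le C_d\,\nu(B(x,r))<\infty\qquad\text{for all }x\in\X,\ r>0.
\]
Closed bounded sets are then compact. Balls are open, $\Omega\subset\X$ is a nonempty
bounded open set, and $\Lip_c(\Omega)$ denotes the Lipschitz functions with compact
support in $\Omega$. We write $\tau_k(s)=\max\{-k,\min\{s,k\}\}$.

\subsection{BV functions and traces in metric measure spaces}

Let $W^{1,1}(\Omega)$ be the Newtonian space and $g_w$ the minimal $1$-weak upper
gradient of $w$, see \cite{BB}. Recall that $g_w\le L$ if $w$ is $L$-Lipschitz, that
$g_w=0$ a.e.\ on each level set of $w$, and that $g_{vw}\le|v|g_w+|w|g_v$. For an open
set $U$ and $u\in L^1(U,\nu)$, put
\begin{equation}\label{eq:TV}
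|Du|_\nu(U)=\inf\Big\{\liminf_{n\to\infty}\int_U g_{u_n}\,d\nu:\
u_n\in\Lip_{loc}(U),\ u_n\to u\text{ in }L^1(U,\nu)\Big\}.
\end{equation}
The space $BV(\Omega)$ is formed by the integrable $u$ with $|Du|_\nu(\Omega)<\infty$.
For such $u$, \eqref{eq:TV} defines a finite Radon measure on $\Omega$
(\cite[Theorem 3.4]{Mir}; see \cite{ADM,APS} for general spaces and for the equivalence
of the usual variants of the definition). It is immediate from \eqref{eq:TV} that
$u\mapsto|Du|_\nu(U)$ is an $L^1$-lower semicontinuous seminorm, and that
$|D(\Phi\circ u)|_\nu\le|Du|_\nu$ when $\Phi$ is $1$-Lipschitz. If
$\chi_\Omega\in BV(\X)$, we say that $\Omega$ has finite perimeter and abbreviate
\[
P:=|D\chi_\Omega|_\nu .
\]
This measure is concentrated on $\bd$.

The codimension one Hausdorff measure is the Borel measure given by
\[
\cH(A)=\lim_{R\to0}\ \inf\Big\{\sum_i\frac{\nu(B(y_i,s_i))}{s_i}:\
A\subset\bigcup_iB(y_i,s_i),\ 0<s_i\le R\Big\},
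\]
where the coverings are finite or countable.

\begin{definition}
A function $u\in L^1(\Omega,\nu)$ \emph{has a trace} if for $\cH$-a.e.\ $x\in\bd$ there
is a number $\Tr u(x)$ with
\[
\lim_{r\to0}\frac1{\nu(\Omega\cap B(x,r))}\int_{\Omega\cap B(x,r)}|u-\Tr u(x)|\,d\nu=0.
\]
\end{definition}

Taking the trace is linear, commutes with composition with Lipschitz maps $\R\to\R$, and
reduces to restriction on $C(\overline\Omega)$. The next result describes the setting of
\cite{GM}, see \cite[Theorem 2.6]{GM}.

\begin{theorem}[{\cite[Theorems 3.4 and 5.5]{LS}}]\label{thm:trace}
Let $\X$ and $\Omega$ support a weak $(1,1)$-Poincar\'e inequality. Suppose that, for
some $C\ge1$ and all $0<r<\operatorname{diam}\Omega$,
\begin{align*}
\nu(B(x,r))&\le C\,\nu(\Omega\cap B(x,r))&&\text{for $\cH$-a.e.\ }x\in\bd,\\
C^{-1}\nu(B(x,r))&\le r\,\cH(\bd\cap B(x,r))\le C\,\nu(B(x,r))&&\text{for all }x\in\bd.
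\end{align*}
Then every $u\in BV(\Omega)$ has a trace, and $\Tr u\in L^1(\bd,\cH)$.
\end{theorem}

For $u\equiv1$, the conclusion says that $\cH(\bd)<\infty$.

\subsection{Vector fields and their divergence}

Let $L^1(T^*\Omega)$ be Gigli's cotangent module and $L^\infty(T\Omega)$ its dual
module, whose elements are the bounded vector fields; see \cite{Gig,BCM} and
\cite[Section 2.2]{GM}. We need only their basic calculus. The differential
$d:W^{1,1}(\Omega)\to L^1(T^*\Omega)$ is linear, the pointwise norm of $dw$ is $g_w$,
and $d(vw)=v\,dw+w\,dv$ for Lipschitz $v,w$. In particular, for
$X\in L^\infty(T\Omega)$,
\begin{equation}\label{eq:dX}
|dw(X)|\le\|X\|_\infty\,g_w\qquad\nu\text{-a.e.}
\end{equation}
We say that $X$ has divergence $\dv(X)\in L^1(\Omega,\nu)$ if
\begin{equation}\label{eq:div}
\int_\Omega\psi\,\dv(X)\,d\nu=-\int_\Omega d\psi(X)\,d\nu
\qquad\text{for all }\psi\in\Lip_c(\Omega).
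\end{equation}
In \cite{GM} this identity is required for a larger class of test functions, namely
Sobolev functions with zero trace. So every field considered there satisfies
\eqref{eq:div}.

\section{The Gauss-Green formula on metric measure spaces}\label{sec:GG}

In this Section, the only standing assumption added to those of Section
\ref{sec:prelim} is
\[
\cH(\bd)<\infty.
\]
By a \emph{cut-off sequence} we mean a sequence $\psi_n\in\Lip_c(\Omega)$ with
$0\le\psi_n\le1$ and $\psi_n(x)\to1$ for every $x\in\Omega$.

\subsection{Cut-off functions adapted to a trace}

The following Lemma is the main step of the proof. Note that $v$ need not have bounded
variation.

\begin{lemma}\label{lem:cover}
If $v\in L^\infty(\Omega,\nu)$ has a trace, then there is a cut-off sequence with
\[
\limsup_{n\to\infty}\int_\Omega|v|\,g_{\psi_n}\,d\nu\le C_d^3\int_\bd|\Tr v|\,d\cH.
\]
\end{lemma}

\begin{proof}
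For $x\in\bd$, let $m_n(x)$ be the supremum of the averages of $|v|$ over
$\Omega\cap B(x,r)$ for $0<r\le1/n$. Rational radii suffice, so $m_n$ is a Borel
function. Moreover, $m_n\le\|v\|_\infty$ and $m_n\to|\Tr v|$ $\cH$-a.e.

Fix $n$ and $\varepsilon>0$, and split $\bd$ into the finitely many nonempty sets of the
form
\[
E_j=\{x\in\bd:\ (j-1)/n\le m_n(x)<j/n\}.
\]
Cover $E_j$ by balls $B(y,s)$ which meet $E_j$, with $s\le1/(4n)$ and
$\sum\nu(B(y,s))/s\le\cH(E_j)+\varepsilon$. Replace each of them by the larger ball
$B(x,r)$, where $x\in E_j\cap B(y,s)$ and $r=2s$. Since $2r\le1/n$ and
$B(x,2r)\subset B(y,8s)$,
\begin{equation}\label{eq:ball}
\frac1r\int_{\Omega\cap B(x,2r)}|v|\,d\nu\le m_n(x)\,\frac{\nu(B(x,2r))}{r}
\le C_d^3\,\frac jn\,\frac{\nu(B(y,s))}{s}.
\end{equation}
Finitely many of the new balls, say $B(x_i,r_i)$, cover the compact set $\bd$. On
$\Omega$, set
\[
\psi_n=\prod_i\min\Big\{1,\Big(\frac{d(\cdot,x_i)}{r_i}-1\Big)^+\Big\}.
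\]
This function vanishes near $\bd$ and equals $1$ at distance at least $1/n$ from $\bd$,
so we obtain a cut-off sequence. Also,
$g_{\psi_n}\le\sum_ir_i^{-1}\chi_{B(x_i,2r_i)}$ a.e. Summing \eqref{eq:ball}, we get
\[
\int_\Omega|v|\,g_{\psi_n}\,d\nu\le C_d^3\sum_j\frac jn\big(\cH(E_j)+\varepsilon\big)
\le C_d^3\int_\bd\Big(m_n+\frac1n\Big)d\cH+\frac1n,
\]
provided that $\varepsilon=\varepsilon(n)$ was chosen small enough. Dominated
convergence ends the proof.
\end{proof}

\subsection{Regular domains}

Let $\rho=\operatorname{dist}(\cdot,\X\setminus\Omega)$ and $\Omega_t=\{\rho\ge t\}$.
The following notion from \cite{BCM} will be needed only to express the boundary term
through the perimeter.

\begin{definition}
We call $\Omega$ a \emph{regular domain} if it has finite perimeter and
$P(\X)=\limsup_{t\to0}\nu(\Omega\setminus\Omega_t)/t$.
\end{definition}

The next Lemma is a compactly supported variant of \cite[Proposition 4.11]{BCM}.

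\begin{lemma}\label{lem:regular}
If $\Omega$ is a regular domain, then there is a cut-off sequence $\varphi_n$ with
\[
\lim_{n\to\infty}\int_\Omega h\,g_{\varphi_n}\,d\nu=\int_\bd h\,dP
\qquad\text{for all }h\in C(\overline\Omega).
\]
\end{lemma}

\begin{proof}
For $t=1/(n+1)$, let $\varphi_n=\min\{1,(\rho-t^2)^+/(t-t^2)\}$ and
$\mu_n=g_{\varphi_n}\nu$. Then $\mu_n(\X)\le\nu(\Omega\setminus\Omega_t)/(t-t^2)$, so
$\limsup_n\mu_n(\X)\le P(\X)$. As $\varphi_n\to\chi_\Omega$ in $L^1(\X,\nu)$, definition
\eqref{eq:TV} gives $P(U)\le\liminf_n\mu_n(U)$ for all open $U\subset\X$. By the
portmanteau theorem, $\mu_n\to P$ weakly.
\end{proof}

\subsection{The pairing and the main theorem}

Fix $X\in L^\infty(T\Omega)$ with $\dv(X)\in L^1(\Omega,\nu)$. We consider functions
satisfying
\begin{equation}\label{eq:compat}
u\in BV(\Omega),\qquad u\,\dv(X)\in L^1(\Omega,\nu).
\end{equation}

\begin{definition}
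For $u$ as in \eqref{eq:compat} and $\psi\in\Lip_c(\Omega)$, the \emph{Anzellotti
pairing} is
\begin{equation}\label{eq:pairing}
\langle(X,Du),\psi\rangle=-\int_\Omega u\,\big(d\psi(X)+\psi\,\dv(X)\big)\,d\nu.
\end{equation}
\end{definition}

Its basic property is known (\cite{Anz}, \cite[Proposition 5.3]{GM2}). We include the
standard argument, which takes place away from the boundary.

\begin{proposition}\label{prop:pairing}
The pairing is a Radon measure on $\Omega$, and $|(X,Du)|\le\|X\|_\infty|Du|_\nu$. If
$u$ is Lipschitz, then $(X,Du)=du(X)\,\nu$.
\end{proposition}

\begin{proof}
The last claim follows by testing \eqref{eq:div} with $u\psi$. For the first one, let
$U\subset\Omega$ be open, let $\psi\in\Lip_c(U)$ with $|\psi|\le1$, and put
$F=d\psi(X)+\psi\,\dv(X)$. This function vanishes a.e.\ outside the support of $\psi$.
Any $w\in\Lip_{loc}(U)$ agrees with a Lipschitz function near that support, so
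\[
\Big|\int_UwF\,d\nu\Big|\le\|X\|_\infty\int_Ug_w\,d\nu.
\]
Take $w=\tau_k(u_n)$, where $u_n$ realises the infimum in \eqref{eq:TV} and $u_n\to u$
a.e. Let $n\to\infty$ and then $k\to\infty$, with the integrable majorants $k|F|$ and
$|uF|$. We get $|\langle(X,Du),\psi\rangle|\le\|X\|_\infty|Du|_\nu(U)$. The Riesz
representation theorem gives a measure satisfying the required bound on open sets, and
hence on Borel sets.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cH(\bd)<\infty$, and let $X\in L^\infty(T\Omega)$ with
$\dv(X)\in L^1(\Omega,\nu)$.

\noindent$(1)$ There is a signed measure $\sigma_X$ on $\bd$, with
$|\sigma_X|\le C_d^3\|X\|_\infty\cH$, such that
\begin{equation}\label{eq:main}
\int_\Omega u\,\dv(X)\,d\nu+\int_\Omega(X,Du)=-\int_\bd\Tr u\,d\sigma_X
\end{equation}
for every $u$ which satisfies \eqref{eq:compat} and has a trace in $L^1(\bd,\cH)$. It is
uniquely determined by \eqref{eq:main} for Lipschitz $u$.

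\noindent$(2)$ If $\Omega$ is a regular domain, then $\sigma_X=(X\cdot\nu_\Omega)^-P$
for a function with $\|(X\cdot\nu_\Omega)^-\|_{L^\infty(\bd,P)}\le\|X\|_\infty$.
\end{theorem}

\begin{proof}
Denote the left hand side of \eqref{eq:main} by $G(u)$. Insert any cut-off sequence in
\eqref{eq:pairing}. By dominated convergence,
$G(u)=-\lim_n\int_\Omega u\,d\psi_n(X)\,d\nu$, so \eqref{eq:dX} gives
\begin{equation}\label{eq:any}
|G(u)|\le\|X\|_\infty\liminf_{n\to\infty}\int_\Omega|u|\,g_{\psi_n}\,d\nu.
\end{equation}

(1) Let $V$ be the vector space of bounded BV functions which have a trace. By
\eqref{eq:any} and Lemma \ref{lem:cover},
\[
|G(u)|\le C_d^3\|X\|_\infty\|\Tr u\|_{L^1(\bd,\cH)}\qquad\text{for all }u\in V.
\]
As $G$ is linear, $\Tr u\mapsto-G(u)$ is a well-defined bounded functional on a subspace
of $L^1(\bd,\cH)$. It is therefore given by integration against a function $\theta$ with
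$|\theta|\le C_d^3\|X\|_\infty$. This is \eqref{eq:main} for $u\in V$, with
$\sigma_X=\theta\,\cH$. Uniqueness holds because $\Lip(\overline\Omega)\subset V$ and
the restrictions of these functions are dense in $C(\bd)$.

For unbounded $u$, apply \eqref{eq:main} to $u_k=\tau_k(u)\in V$. Since
$\Tr u_k=\tau_k(\Tr u)$, the first and the last integral converge by dominated
convergence. Since $|Du_k|_\nu\le|Du|_\nu$, Proposition \ref{prop:pairing} gives, for
any cut-off sequence,
\[
\Big|\int_\Omega(X,D(u_k-u))\Big|\le|\langle(X,D(u_k-u)),\psi_n\rangle|
+2\|X\|_\infty\int_\Omega(1-\psi_n)\,d|Du|_\nu.
\]
The first term tends to zero as $k\to\infty$ by \eqref{eq:pairing}, and the second one
tends to zero as $n\to\infty$. So the middle integral in \eqref{eq:main} converges too.

(2) Use the sequence of Lemma \ref{lem:regular} in \eqref{eq:any}. For every
$h\in\Lip(\overline\Omega)$,
\[
\Big|\int_\bd h\,d\sigma_X\Big|=|G(h)|\le\|X\|_\infty\int_\bd|h|\,dP.
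\]
Hence $|\sigma_X|\le\|X\|_\infty P$, and we take $(X\cdot\nu_\Omega)^-=d\sigma_X/dP$.
\end{proof}

The interior normal trace of \cite[Theorem 3.6]{GM} is defined by the Gauss-Green
formula for Lipschitz functions. By the uniqueness in (1) and the last claim of
Proposition \ref{prop:pairing}, it is the function obtained in (2). We thus recover
\cite[Theorem 3.11]{GM} in full.

\begin{corollary}\label{cor:GM}
Let $\Omega$ be a regular domain satisfying the hypotheses of Theorem \ref{thm:trace},
and let $1\le p<\infty$ and $\frac1p+\frac1q=1$. Then \eqref{eq:GG} holds for all
$X\in L^\infty(T\Omega)$ with $\dv(X)\in L^p(\Omega,\nu)$ and all
$u\in BV(\Omega)\cap L^q(\Omega,\nu)$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:trace} gives $\cH(\bd)<\infty$ and $\Tr u\in L^1(\bd,\cH)$. By
H\"older's inequality, $\dv(X)$ and $u\,\dv(X)$ are integrable. So Theorem
\ref{thm:main} applies.
\end{proof}

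\begin{remark}
Regularity cannot be omitted from part (2). Let $\Omega$ be the unit disk in $\R^2$
without the slit $[0,1)\times\{0\}$, and let $X=(0,\chi_{\{x>0,\,y>0\}})$. Then
$\dv(X)=0$ and part (1) applies. On the slit, $\sigma_X$ is the length measure, while
$P$ vanishes.
\end{remark}

\section{Application to least gradient functions}\label{sec:LG}

We now assume that $\X$ supports a weak $(1,1)$-Poincar\'e inequality, that $\Omega$ is
a regular domain, and that every function in $BV(\Omega)$ has a trace in
$L^1(\bd,\cH)$. The last condition holds under the hypotheses of Theorem
\ref{thm:trace}. We will use four standard facts, none of which was needed above.
\begin{itemize}
\item[(a)] $P\le C\,\cH$ for some constant $C$ (\cite[Theorem 5.3]{Amb},
\cite[Theorem 4.6]{AMP}).
\item[(b)] $|Dw|_\nu(\Omega)\le\int_\Omega g_w\,d\nu$ for $w\in W^{1,1}(\Omega)$, because
locally Lipschitz functions are dense in this space \cite[Theorem 5.47]{BB}.
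\item[(c)] A bounded sequence in $BV(\X)$ has a subsequence which converges in
$L^1_{loc}(\X,\nu)$ \cite[Theorem 3.7]{Mir}.
\item[(d)] Every bounded linear functional on $L^1(T^*\Omega)$ has the form
$\omega\mapsto\int_\Omega\omega(X)\,d\nu$ with $X\in L^\infty(T\Omega)$ of the same norm
\cite[Section 1.2]{Gig}.
\end{itemize}
Fix $f\in L^1(\bd,P)$; by (a), any $f\in L^1(\bd,\cH)$ is allowed. For
$u\in BV(\Omega)$, let
\[
\cT_f(u)=|Du|_\nu(\Omega)+\int_\bd|\Tr u-f|\,dP.
\]

\begin{definition}[\cite{MRS,GM}]\label{def:solution}
A function $u\in BV(\Omega)$ is a \emph{solution} of the Dirichlet problem for the
$1$-Laplacian with datum $f$ if there is $X\in L^\infty(T\Omega)$, with
$\|X\|_\infty\le1$ and $\dv(X)=0$, such that
\[
(X,Du)=|Du|_\nu\quad\text{and}\quad
(X\cdot\nu_\Omega)^-\in\operatorname{sign}(\Tr u-f)\quad P\text{-a.e.}
\]
Here $\operatorname{sign}(0)=[-1,1]$. As in \cite{GM}, the condition $\dv(X)=0$ is
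tested with all functions in $W^{1,1}(\Omega)$ with zero trace.
\end{definition}

To find a minimiser of $\cT_f$, we combine our two cut-off sequences to estimate the
variation of the extension by zero, which we denote by $u\chi_\Omega$. Related results
on such extensions can be found in \cite{LS,KLLS,Lah}.

\begin{lemma}\label{lem:zero}
For every $u\in BV(\Omega)$,
\[
|D(u\chi_\Omega)|_\nu(\X)\le|Du|_\nu(\Omega)+\int_\bd|\Tr u|\,dP.
\]
\end{lemma}

\begin{proof}
By truncation and lower semicontinuity, we may assume that $u$ is bounded. Fix
$h\in\Lip(\overline\Omega)$. Take $\psi_n$ from Lemma \ref{lem:cover} for $v=u-h$, and
$\varphi_n$ from Lemma \ref{lem:regular}. If $w\in\Lip_{loc}(\Omega)$, then
$z=\varphi_nh+\psi_n(w-h)$ lies in $\Lip_c(\Omega)$, and the Leibniz rule for the
differential gives
\[
g_z\le g_w+|\varphi_n-\psi_n|\,g_h+|h|\,g_{\varphi_n}+|w-h|\,g_{\psi_n}.
\]
Integrate, let $w$ run through a sequence which realises $|Du|_\nu(\Omega)$, and then let
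$n\to\infty$. The functions $z\chi_\Omega$ converge to $u\chi_\Omega$ in $L^1(\X,\nu)$,
so
\[
|D(u\chi_\Omega)|_\nu(\X)\le|Du|_\nu(\Omega)+\int_\bd|h|\,dP
+C_d^3\int_\bd|\Tr u-h|\,d\cH.
\]
Finally, let $h\to\Tr u$ in $L^1(\bd,\cH)$ and use (a).
\end{proof}

The next proof controls the boundary term by the lower semicontinuity of the variation
at $\chi_\Omega$ itself. This idea is familiar from capillarity problems, compare
\cite[Chapter 19]{Mag}.

\begin{proposition}\label{prop:min}
The functional $\cT_f$ attains its minimum on $BV(\Omega)$.
\end{proposition}

\begin{proof}
If $\nu(\X\setminus\Omega)=0$, then $P=0$ and $u=0$ is a minimiser. Otherwise, take a
ball $B\supset\Omega$ with $\nu(B\setminus\Omega)>0$, and a minimising sequence $u_n$.
By Lemma \ref{lem:zero}, the variations of $u_n\chi_\Omega$ are bounded. These functions
vanish on $B\setminus\Omega$, so the Poincar\'e inequality on $B$ bounds their $L^1$
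norms. By (c), we may assume that $u_n\to u$ in $L^1(\Omega,\nu)$, and then
$u\in BV(\Omega)$.

Fix $k>0$ and an open set $U\Subset\Omega$, and put $A=\Omega\setminus\overline U$.
Choose a Lipschitz function $0\le\eta\le1$ which equals $0$ near $\overline U$ and $1$
near $\bd$. Let $v_n=\eta\min\{|u_n-u|,k\}$. Then $v_n\to0$ in $L^1(\Omega,\nu)$, and
\eqref{eq:TV} with the product rule for upper gradients gives
\[
|Dv_n|_\nu(\Omega)=|Dv_n|_\nu(A)\le|Du_n|_\nu(A)+|Du|_\nu(A)+o(1).
\]
Since $(k-v_n)\chi_\Omega\to k\chi_\Omega$ in $L^1(\X,\nu)$, lower semicontinuity and
Lemma \ref{lem:zero} yield
\[
kP(\bd)\le|Dv_n|_\nu(\Omega)+\int_\bd(k-\Tr v_n)\,dP+o(1).
\]
Combining the two estimates, we get
\[
\int_\bd\min\{|\Tr u_n-\Tr u|,k\}\,dP\le|Du_n|_\nu(A)+|Du|_\nu(A)+o(1).
\]
Add $|Du|_\nu(U)\le|Du_n|_\nu(U)+o(1)$ and use the triangle inequality on $\bd$ to obtain
\[
|Du|_\nu(U)+\int_\bd\min\{|\Tr u-f|,k\}\,dP\le\cT_f(u_n)+|Du|_\nu(A)+o(1).
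\]
Letting $n\to\infty$, $U\uparrow\Omega$ and $k\to\infty$, we conclude that
$\cT_f(u)\le\inf\cT_f$.
\end{proof}

The following result contains \cite[Theorems 4.7 and 4.8]{GM}. As in that paper, the
vector field comes from duality; here the Hahn-Banach theorem is enough.

\begin{theorem}
For every $f\in L^1(\bd,P)$ there is a solution in the sense of Definition
\ref{def:solution}. The solutions are exactly the minimisers of $\cT_f$, and one vector
field serves for all of them.
\end{theorem}

\begin{proof}
Suppose that $\|X\|_\infty\le1$ and $\dv(X)=0$, and write $\gamma=(X\cdot\nu_\Omega)^-$.
By Theorem \ref{thm:main}, every $u\in BV(\Omega)$ satisfies
\begin{equation}\label{eq:gap}
\begin{split}
\cT_f(u)+\int_\bd f\gamma\,dP={}&\int_\Omega\big(|Du|_\nu-(X,Du)\big)\\
&+\int_\bd\big(|\Tr u-f|-\gamma\,(\Tr u-f)\big)\,dP.
\end{split}
\end{equation}
Both terms on the right are nonnegative, and both vanish precisely when $u$ is a solution
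with the field $X$. So every solution is a minimiser. In view of Proposition
\ref{prop:min}, it remains to find one such field with
$-\int_\bd f\gamma\,dP\ge\min\cT_f$, because then \eqref{eq:gap} vanishes at every
minimiser.

Equip $L^1(T^*\Omega)\times L^1(\bd,P)$ with the sum of the norms. Let $m$ be the
distance from $(0,f)$ to the subspace $Y=\{(dw,\Tr w):w\in W^{1,1}(\Omega)\}$. By (b),
$m\ge\min\cT_f$. The Hahn-Banach theorem gives a functional of norm at most one which
vanishes on $Y$ and equals $-m$ at $(0,f)$. By (d), it is represented by a pair
$(X,\beta)$ with $\|X\|_\infty\le1$ and $|\beta|\le1$. Thus $\int_\bd f\beta\,dP=-m$ and
\[
\int_\Omega dw(X)\,d\nu+\int_\bd\beta\,\Tr w\,dP=0
\qquad\text{for all }w\in W^{1,1}(\Omega).
\]
Taking $w$ with zero trace shows that $\dv(X)=0$. Taking $w$ Lipschitz then shows that
$\beta=(X\cdot\nu_\Omega)^-$. So $X$ is the required field.
\end{proof}

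\begin{thebibliography}{99}

\bibitem{Amb} L. Ambrosio, \emph{Fine properties of sets of finite perimeter in doubling
metric measure spaces}, Set-Valued Anal. \textbf{10} (2002), 111--128.

\bibitem{ADM} L. Ambrosio and S. Di Marino, \emph{Equivalent definitions of BV space and
of total variation on metric measure spaces}, J. Funct. Anal. \textbf{266} (2014),
4150--4188.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation
and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AMP} L. Ambrosio, M. Miranda Jr. and D. Pallara, \emph{Special functions of
bounded variation in doubling metric measure spaces}, Quad. Mat. \textbf{14} (2004),
1--45.

\bibitem{APS} L. Ambrosio, E. Pasqualetto and N. Shanmugalingam, \emph{On the equivalence
of BV notions in metric measure spaces}, arXiv:2606.22899.

\bibitem{Anz} G. Anzellotti, \emph{Pairings between measures and bounded functions and
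compensated compactness}, Ann. Mat. Pura Appl. \textbf{135} (1983), 293--318.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear Potential Theory on Metric
Spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem{BCM} V. Buffa, G. E. Comi and M. Miranda Jr., \emph{On BV functions and
essentially bounded divergence-measure fields in metric spaces}, Rev. Mat. Iberoam.
\textbf{38} (2022), 883--946.

\bibitem{BM} V. Buffa and M. Miranda Jr., \emph{Rough traces of BV functions in metric
measure spaces}, arXiv:1907.01673.

\bibitem{CLT} G.-Q. Chen, Q. Li and M. Torres, \emph{Traces and extensions of bounded
divergence-measure fields on rough open sets}, arXiv:1811.00415.

\bibitem{CDC} G. Crasta and V. De Cicco, \emph{Anzellotti's pairing theory and the
Gauss-Green theorem}, Adv. Math. \textbf{343} (2019), 935--970.

\bibitem{Gat} G. Gatti, \emph{Divergence-measure fields, functions of bounded variation,
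and Anzellotti's pairing measure in continuous Riemannian manifolds}, arXiv:2612.04079.

\bibitem{Gig} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for
spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. \textbf{251}
(2018), no. 1196.

\bibitem{GM} W. G\'orny and J. M. Maz\'on, \emph{The Anzellotti-Gauss-Green formula and
least gradient functions in metric measure spaces}, arXiv:2105.00432. Statement numbers
refer to the arXiv version.

\bibitem{GM2} W. G\'orny and J. M. Maz\'on, \emph{On the $p$-Laplacian evolution equation
in metric measure spaces}, J. Funct. Anal. \textbf{283} (2022), 109621. Statement numbers
are those quoted in \cite{GM}.

\bibitem{KLLS} R. Korte, P. Lahti, X. Li and N. Shanmugalingam, \emph{Notions of
Dirichlet problem for functions of least gradient in metric measure spaces}, Rev. Mat.
Iberoam. \textbf{35} (2019), 1603--1648.

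\bibitem{Lah} P. Lahti, \emph{On rough traces of BV functions}, arXiv:2107.06588.

\bibitem{LS} P. Lahti and N. Shanmugalingam, \emph{Trace theorems for functions of
bounded variation in metric spaces}, J. Funct. Anal. \textbf{274} (2018), 2754--2791.

\bibitem{Mag} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational
Problems}, Cambridge University Press, 2012.

\bibitem{MMS} N. Marola, M. Miranda Jr. and N. Shanmugalingam, \emph{Boundary measures,
generalized Gauss-Green formulas, and mean value property in metric measure spaces},
Rev. Mat. Iberoam. \textbf{31} (2015), 497--530.

\bibitem{MRS} J. M. Maz\'on, J. D. Rossi and S. Segura de Le\'on, \emph{Functions of
least gradient and $1$-harmonic functions}, Indiana Univ. Math. J. \textbf{63} (2014),
1067--1084.

\bibitem{Mir} M. Miranda Jr., \emph{Functions of bounded variation on ``good'' metric
spaces}, J. Math. Pures Appl. \textbf{82} (2003), 975--1004.

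\end{thebibliography}

\end{document}
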